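\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}

\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The distortion spectrum of a cubulated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \emph{distortion spectrum} of two proper cocompact actions of an infinite group on CAT(0) cube complexes $X$ and $Y$, that is, the set of ratios $\ell_Y(g)/\ell_X(g)$ of combinatorial translation lengths. We prove that it always consists of the rational points of a closed interval with rational endpoints. In particular, Kapovich's theorem on the conjugacy distortion of free group automorphisms holds for all automorphisms of all right-angled Artin groups. The upper endpoint has denominator at most $2^Dn$, where $D=\dim Y$ and $n$ is the number of orbits of vertices in $X$, and this bound is optimal for all $D$ and $n$. For three actions the analogous spectrum need not have a polygon as its closed convex hull.
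\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group acting by cubical automorphisms on a CAT(0) cube complex $X$. We measure distances between vertices in the $1$-skeleton, and we write
\[
\ell_X(g)=\lim_{j\to\infty}\frac{d(o,g^jo)}{j}
\]
for the \emph{translation length} of $g\in G$, where $o$ is any vertex. The same notation is used for actions on connected graphs. If the action is proper and cocompact, then $X$ is called a \emph{cubulation} of $G$. The \emph{distortion spectrum} of two cubulations $X,Y$ of an infinite group $G$ is
\[
I(X,Y):=\Bigl\{\frac{\ell_Y(g)}{\ell_X(g)} : g\in G \text{ has infinite order}\Bigr\}.
\]

In the model example $G$ is free, $X$ is the Cayley tree of a basis, and $Y$ is the same tree with the action twisted by an automorphism $\phi$. The spectrum is then the set $I(\phi)$ of ratios $||\phi(w)||/||w||$ of cyclically reduced lengths. Kapovich~\cite{Ka} proved that $I(\phi)=J\cap\Q$, where $J$ is a closed interval with computable rational endpoints. His proof expresses the ratio as a linear function on a polyhedron of subword frequencies. By a theorem of White (see~\cite{FM}), the upper endpoint is attained on a word of length at most $2$. Meinert~\cite{Me} extended White's theorem to other actions on trees.

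The closest later work is that of Cantrell and Reyes~\cite{CR}. They proved that for two word metrics on a non-elementary hyperbolic group every rational number between the extreme ratios is attained \cite[Corollary~1.8]{CR}. Their counting theorem \cite[Theorem~1.4]{CR} yields the interior rational values for certain pairs of cubulations as well. There the cubulations are virtually co-special, have the same convex-cocompact subgroups, and admit a contracting element. The condition on subgroups already fails for a transvection of $\Z^2$ inside $\Z^2*\Z$. For hyperbolic groups, Cantrell, Reyes and Sert~\cite[Section~7]{CRS} showed that the joint spectrum of finitely many word metrics, or of finitely many cubulations, is a polytope. These results rest on finite automata that compute all the lengths at once.

We show that for two cubulations no hypothesis is needed.

\begin{theor}\label{A}
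Let $X$ and $Y$ be cubulations of an infinite group $G$.
\begin{enumerate}
\item There are rational numbers $0<\nu_-\le\nu_+$ such that
\[
I(X,Y)=[\nu_-,\nu_+]\cap\Q .
\]
\item If $X$ has $n$ orbits of vertices and $\dim Y=D$, then $\nu_+=\ell_Y(h)/\ell_X(h)$ for some $h$ with $1\le\ell_X(h)\le 2^Dn$. In particular the denominator of $\nu_+$ is at most $2^Dn$.
\item For all $n,D\ge1$ there are such $G,X,Y$ for which the denominator of $\nu_+$ equals $2^Dn$.
\end{enumerate}
\end{theor}

Interchanging $X$ and $Y$ gives the corresponding statements for $1/\nu_-$. It follows that the interval is computable (Corollary~\ref{compute}).

Theorem~\ref{A} applies to every automorphism $\phi$ of a right-angled Artin group. If the defining graph has clique number $D$, then the maximal distortion of $\phi$ is attained on a word of length at most $2^D$, and no smaller bound works (Corollary~\ref{raag}). The case $D=1$ gives back the results of Kapovich and White quoted above. We also obtain part (1) for automorphisms of arbitrary finitely generated Coxeter groups (Corollary~\ref{cox}).

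The intermediate values are supplied by the following theorem, in which the group is arbitrary and the actions need be neither proper nor cocompact.

\begin{theor}\label{B}
Let a group $G$ act on finite-dimensional CAT(0) cube complexes $X$ and $Y$, and let $\rho>0$ be rational. Suppose that $u,v\in G$ satisfy $\ell_Y(u)>\rho\,\ell_X(u)$ and $\ell_Y(v)<\rho\,\ell_X(v)$. Then there is $w\in\langle u,v\rangle$ with
\[
\ell_Y(w)=\rho\,\ell_X(w)>0 .
\]
\end{theor}

The proof splits each length function into an abelian part and a non-elementary part. It then uses the work of Caprace and Sageev~\cite{CS} to make the second part exactly additive on a suitable semigroup. The constant $2^D$ has a different source. It comes from an exchange inequality for distances in a $D$-dimensional cube complex (Theorem~\ref{exchange}), which we prove by a rank computation in a Clifford algebra.

It is natural to expect that Theorem~\ref{A} is the one-dimensional case of a polytope theorem, as it is for hyperbolic groups. This is false.

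\begin{theor}\label{C}
There is a group $G$ with three cubulations $X_0,X_1,X_2$ such that the closed convex hull of
\[
\Bigl\{\Bigl(\frac{\ell_{X_1}(g)}{\ell_{X_0}(g)},\frac{\ell_{X_2}(g)}{\ell_{X_0}(g)}\Bigr): g\in G\text{ has infinite order}\Bigr\}
\]
is not a polygon.
\end{theor}

Thus the lengths of a cubulated group cannot in general be encoded simultaneously by a finite polyhedron of frequencies. Our results concern cubical metrics only. We do not treat pairs of arbitrary word metrics, and we do not extend the counting results of~\cite{CR}.

\section{Lengths in cube complexes}

\begin{conv}
We refer to \cite[Section~2]{CS} for background. A halfspace $\h$ is regarded as a set of vertices, $\h^*$ is its complement, and $\hat\h$ is its bounding hyperplane. The distance between two vertices is the number of hyperplanes separating them. A family of pairwise crossing hyperplanes has at most $\dim X$ members.

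A hyperplane \emph{cuts} a set of vertices if it separates two of them. Two halfspaces are \emph{strongly separated} if they are disjoint and not complementary, and no hyperplane cuts both. Equivalently, they are disjoint, and their bounding hyperplanes are distinct and have no common crossing hyperplane. This property passes to smaller halfspaces.

For an invariant set $\mathcal K$ of hyperplanes, $X(\mathcal K)$ denotes the restriction quotient. It is a CAT(0) cube complex whose hyperplanes are the members of $\mathcal K$, with the same crossing relation. If $\mathcal K'$ is the complement of $\mathcal K$, then $\ell_X=\ell_{X(\mathcal K)}+\ell_{X(\mathcal K')}$. The visual boundary for the CAT(0) metric is denoted by $\partial_\infty X$.
\end{conv}

We need a standard fact about commensurated sets; compare~\cite{Co}. A permutation $g$ of a set \emph{commensurates} a subset $A$ if $gA\triangle A$ is finite. The formula
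\[
\chi_A(g):=|A\setminus gA|-|gA\setminus A|
\]
defines a homomorphism on the group of such permutations. An orbit $(g^jz)_{j\in\Z}$ \emph{enters} $A$ if $g^jz\in A$ for $j\gg0$ and $g^jz\notin A$ for $j\ll0$. It \emph{leaves} $A$ if the opposite holds.

\begin{lem}\label{orbits}
Let $g$ commensurate $A$. Along each orbit, membership in $A$ is eventually constant in both directions, unless the orbit is finite. The numbers $n_+$ of entering orbits and $n_-$ of leaving orbits are finite, and as $j\to\infty$ we have
\[
\chi_A(g)=n_+-n_-,\qquad |g^jA\triangle A|=j(n_++n_-)+O(1).
\]
\end{lem}

\begin{proof}
Only the finitely many orbits that meet $gA\triangle A$ contribute. A finite orbit contributes $0$ to the first quantity and $O(1)$ to the second. Identify an infinite orbit with $\Z$. Up to a finite set, its intersection with $A$ is empty, a half-line or all of $\Z$. The formulas are clear in each case.
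\end{proof}

\begin{cor}\label{integer}
For every automorphism $g$ of a CAT(0) cube complex $X$, the number $\ell_X(g)$ is an integer and $d(o,g^jo)=j\ell_X(g)+O(1)$ as $j\to\infty$.
\end{cor}

\begin{proof}
Let $A$ be the set of halfspaces not containing $o$. Then $|g^jA\triangle A|=2d(o,g^jo)$. Complementation interchanges entering and leaving orbits, so $n_+=n_-$.
\end{proof}

\section{The structure of a length function}

An action is \emph{essential} if no orbit stays in a bounded neighborhood of a halfspace. A complex is \emph{irreducible} if it is not a nontrivial product. We use the following results of Caprace and Sageev. They are Propositions~3.5, 2.6 and~5.1, the Flipping Lemma and the Double Skewering Lemma of~\cite{CS}.

\begin{thm}[\cite{CS}]\label{cs}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$.
\begin{enumerate}
\item If $G$ fixes no point of $X\cup\partial_\infty X$, then the cubical subdivision of $X$ contains an unbounded invariant convex subcomplex on which $G$ acts essentially.
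\item The complex $X$ is a finite product of irreducible complexes, and a subgroup of finite index in $G$ acts factor by factor.
\item Suppose that $G$ acts essentially and fixes no point of $\partial_\infty X$. For each halfspace $\h$ there is $g\in G$ with $g\h^*\subsetneq\h$. For any halfspaces $\kk\subseteq\h$ there is $g\in G$ with $g\h\subsetneq\kk$. If $X$ is irreducible and unbounded, then it has two strongly separated halfspaces.
\end{enumerate}
\end{thm}

\begin{defn}
An action on a finite-dimensional CAT(0) cube complex $Z$ is \emph{admissible} if $Z$ is irreducible and unbounded, the action is essential, and there is no finite orbit in $\partial_\infty Z$.
\end{defn}

Admissibility passes to subgroups of finite index. We first deal with fixed points at infinity. The next lemma is in the spirit of Caprace's appendix to~\cite{CFI} and of Hagen's boundary sets~\cite{Ha}.

\begin{lem}\label{infinity}
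Let $G$ act on a CAT(0) cube complex $X$ of finite dimension $D$, fixing a point of $\partial_\infty X$. Then the hyperplanes of $X$ split into invariant sets $\mathcal K$ and $\mathcal K'$ with the following properties.
\begin{enumerate}
\item We have $\dim X(\mathcal K')<D$.
\item There are a subgroup $G_0$ of finite index and homomorphisms $\chi_1,\dots,\chi_s:G_0\to\Z$ such that $\ell_{X(\mathcal K)}=\sum_j|\chi_j|$ on $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the CAT(0) ray from a vertex $o$ to the fixed point. Let $\mathcal U$ be the set of halfspaces $\h$ such that $c$ eventually lies on the $\h$-side of $\hat\h$, at a distance from $\hat\h$ tending to infinity. This set depends only on the endpoint of $c$, so it is invariant. Let $\mathcal K$ consist of the hyperplanes bounding members of $\mathcal U$, and put
\[
\Omega:=\{\h\in\mathcal U: o\notin\h\}.
\]

The distance from $c(t)$ to a hyperplane is a convex function of $t$. Hence $c$ stays at bounded distance from each hyperplane of $\mathcal K'$. Also, $c$ passes transversally through each of the infinitely many hyperplanes that it meets, and each of these bounds a member of $\Omega$. So $\Omega$ is infinite.

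Let $k\in\mathcal K'$, and fix a point of $k$. For all but finitely many $\h\in\Omega$ this point lies strictly on the $\h^*$-side of $\hat\h$. On the other hand, $k$ has points far inside the $\h$-side. So $k$ crosses $\hat\h$ for all but finitely many $\h\in\Omega$. Any finite pairwise crossing family in $\mathcal K'$ can therefore be enlarged by a hyperplane of $\mathcal K$, and (1) follows.

For (2), note that $g\Omega\triangle\Omega$ corresponds bijectively to the set of hyperplanes of $\mathcal K$ that separate $o$ from $go$. By Lemma~\ref{orbits}, $\ell_{X(\mathcal K)}(g)$ is the number of $\langle g\rangle$-orbits in $\mathcal U$ that enter or leave $\Omega$.

Two members of $\Omega$ have a common vertex and both omit $o$, so they are nested or their hyperplanes cross. By Dilworth's theorem $\Omega$ is a disjoint union of at most $D$ chains. Each member of $\Omega$ is contained in only finitely many others. Hence each chain is finite or is a decreasing sequence.

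Call a set $A\subseteq\mathcal U$ \emph{convex} if $A\setminus\Omega$ is finite and $A$ contains every member of $\mathcal U$ nested between two members of $A$. A convex set meets each chain in a finite or a cofinite subset. So, modulo finite sets, there are at most $2^D$ convex sets, and $G$ permutes them. Let $G_0$ be the kernel of this action.

Declare two infinite chains equivalent if each convex set is cofinite in both or in neither. Let $\Omega_1,\dots,\Omega_s$ be the unions of the equivalence classes. Modulo finite sets, each $\Omega_j$ is a Boolean combination of convex sets, so $G_0$ commensurates it. Put $\chi_j:=\chi_{\Omega_j}$.

Fix $g\in G_0$. No infinite orbit $(g^i\h)$ has both of its ends in $\Omega$. Otherwise two of its terms would be nested, so that $\h\subsetneq g^a\h$ for some $a\ne0$. Then $(g^{ai}\h)_{i\gg0}$ would be an infinite increasing sequence in $\Omega$. It follows that the orbits entering $\Omega$ are exactly those entering some $\Omega_j$, and that this $j$ is unique. The same holds for leaving orbits. By Lemma~\ref{orbits} it remains to show that no $\Omega_j$ has both an entering and a leaving orbit.

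Let $A_+$ be the set of $\h\in\Omega$ whose orbit enters $\Omega$, and define $A_-$ likewise for leaving orbits. Suppose that $\h\in\mathcal U$ and $\h_1\subseteq\h\subseteq\h_2$, with $\h_1,\h_2\in A_+$. Then $o\notin\h$. Moreover $o\notin g^i\h_2\supseteq g^i\h$ for $i\gg0$, and $o\in g^i\h_1\subseteq g^i\h$ for $i\ll0$. So $A_+$ is convex, and similarly so is $A_-$. If $\Omega_j$ had orbits of both kinds, then the disjoint sets $A_+$ and $A_-$ would both be cofinite in $\Omega_j$, which is impossible.
\end{proof}

\begin{prop}\label{structure}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$. Then there are a subgroup $G_0$ of finite index, finitely many homomorphisms $\chi_j:G_0\to\Z$, and finitely many admissible actions of $G_0$ on complexes $Z_i$, such that on $G_0$
\[
\ell_X=\sum_j|\chi_j|+\frac12\sum_i\ell_{Z_i}.
\]
Either sum may be empty.
\end{prop}

\begin{proof}
We use induction on $\dim X$. If $G$ fixes a point of $X$, then $\ell_X=0$. If $G$ has a finite orbit in $\partial_\infty X$, we apply Lemma~\ref{infinity} to the stabilizer of a point of this orbit, and the inductive hypothesis to $X(\mathcal K')$.

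In the remaining case we take the subcomplex given by Theorem~\ref{cs}(1). Its length function is $2\ell_X$. Let $Z_i$ be its irreducible factors, and let $G_0$ act factor by factor. The action on each $Z_i$ is essential. Since $\partial_\infty Z_i$ embeds equivariantly in $\partial_\infty X$, this action is admissible.
\end{proof}

\section{Realizing the intermediate values}

Our aim is a semigroup on which several admissible length functions are additive at the same time. The argument is modeled on the lemma of Abels, Margulis and Soifer~\cite{AMS} for linear groups. Related constructions of regular elements appear in~\cite{CS,FLM}.

\begin{lem}\label{spread}
Let $G$ act admissibly on $Z$. Then there are a halfspace $\cc$ and elements $\tau,\sigma\in G$ such that the halfspaces $\tau^j\cc$, $j\in\Z$, are pairwise strongly separated, and $\sigma\cc^*$ and $\cc^*$ are strongly separated.
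\end{lem}

\begin{proof}
By Theorem~\ref{cs}(3) there are $\h$ and $g$ such that $\h^*$ and $g\h$ are strongly separated. The $\langle g\rangle$-translates of the set $S=\h\cap g\h^*$ cover the vertices of $Z$. If $S$ were bounded, then $Z$ would lie in a bounded neighborhood of an axis of $g$, and $\partial_\infty Z$ would consist of two points. So $S$ is unbounded.

Only finitely many hyperplanes separate $g^{-1}\h^*$ from $g^2\h$. Choose a hyperplane that cuts $S$ and is not one of them. It cuts $\h$ and $g\h^*$, so by strong separation it cuts neither $g^{-1}\h^*$ nor $g^2\h$. These two halfspaces therefore lie on the same side of it. The other side $\cc$ is contained in $g^{-1}\h\cap g^2\h^*$.

Put $\tau=g^4$. For $j\ge1$ we have $\cc\subseteq g^2\h^*$ and $\tau^j\cc\subseteq g^3\h$, which proves the first claim. Now choose $f$ with $f\cc^*\subseteq\cc$, and put $\sigma=f\tau f$. Then $\sigma\cc^*\subseteq f\tau\cc$ and $\cc^*\subseteq f\cc$, which proves the second.
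\end{proof}

\begin{lem}\label{gate}
Let $\h^*$ and $\kk$ be strongly separated. There is a vertex $p$, depending only on $\h$ and $\kk$, with the following property. If $a,b$ are automorphisms that map $\h$ into $\kk$, then on nonempty positive words $w$ in $a,b$ the translation length is additive and equals $d(p,wp)>0$.
\end{lem}

\begin{proof}
If two vertices of $\kk$ had different nearest-point projections to the convex set $\h^*$, some hyperplane would cut both $\kk$ and $\h^*$. So $\kk$ projects to a single vertex $p'$, which is adjacent to $\hat\h$. Let $p\in\h\cap\kk^*$ be its neighbor across $\hat\h$. For $x\in\h^*$ and $y\in\kk$ we have $d(x,y)=d(x,p')+d(p',y)$ and $d(p',y)=1+d(p,y)$. Hence $p$ lies on a geodesic from $x$ to $y$.

Nonempty positive words $w,w'$ map $\h$ into $\kk$. Therefore $w'p\in\kk$. Since $p\notin\kk$, we also have $w^{-1}p\in\h^*$ and $w'p\neq p$. It follows that
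\[
d(p,ww'p)=d(w^{-1}p,w'p)=d(p,wp)+d(p,w'p).
\]
Applying this to the powers of $w$ shows that $d(p,wp)$ is its translation length.
\end{proof}

\begin{prop}\label{schottky}
Let $G$ act admissibly on $Z_1,\dots,Z_k$. There are a finite set $E\subseteq G$ and finite sets of vertices $P_i\subseteq Z_i$ with the following property. For any $g_1,g_2\in G$ there are $e\in E$ and $p_i\in P_i$ such that, for every $i$, on nonempty positive words $w$ in $eg_1,eg_2$ the function $\ell_{Z_i}$ is additive and equals $d(p_i,wp_i)>0$.
\end{prop}

\begin{proof}
Take $\cc_i,\tau_i,\sigma_i$ from Lemma~\ref{spread} for $Z_i$, and put $R=4k+1$.

We first claim that for every $g\in G$ at most $2R$ pairs $(j,l)\in\{1,\dots,R\}^2$ satisfy
\begin{equation}\label{meet}
g\tau_i^j\cc_i\cap\tau_i^l\cc_i\ne\varnothing .
\end{equation}
Indeed, for such a pair either $\tau_i^l\hat\cc_i$ cuts $g\tau_i^j\cc_i$, or $g\tau_i^j\cc_i\subseteq\tau_i^l\cc_i$. By strong separation, the first alternative holds for at most one $j$ for each $l$. By disjointness, the second holds for at most one $l$ for each $j$.

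Choose $j_1,l_1,\dots,j_k,l_k$ independently and uniformly in $\{1,\dots,R\}$, and put
\[
f_i=\tau_i^{j_i}\sigma_i\tau_i^{-l_i},\qquad e=f_1\cdots f_k,\qquad r_i=f_1\cdots f_{i-1}\tau_i^{j_i}.
\]
Let $\h_i=r_i\cc_i$ and $\kk_i=r_i\sigma_i\cc_i^*$. Then $\h_i^*$ and $\kk_i$ are strongly separated. For $s=1,2$ we have
\[
eg_s\h_i=r_i\sigma_i\tau_i^{-l_i}\,g\,\tau_i^{j_i}\cc_i,\qquad\text{where } g=f_{i+1}\cdots f_k\,g_s\,f_1\cdots f_{i-1}.
\]
So $eg_s\h_i\subseteq\kk_i$ unless \eqref{meet} holds for $g$ and $(j_i,l_i)$. Since $g$ does not depend on $(j_i,l_i)$, this happens with probability at most $2/R$.

As $2k\cdot2/R<1$, some choice gives $eg_s\h_i\subseteq\kk_i$ for all $s$ and $i$, and Lemma~\ref{gate} applies. The elements $e$ and the pairs $(\h_i,\kk_i)$ range over finite sets that do not depend on $g_1,g_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $G=\langle u,v\rangle$. Apply Proposition~\ref{structure} to $X$ and to $Y$. After passing to a subgroup of finite index and replacing $u,v$ by powers, we have
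\[
\Phi:=\ell_Y-\rho\,\ell_X=\sum_j\alpha_j|\chi_j|+\sum_{i=1}^k\beta_i\ell_{Z_i}
\]
with rational coefficients $\alpha_j,\beta_i$. Moreover, $\ell_X+\ell_Y$ is a combination of the same functions with positive coefficients.

Apply Proposition~\ref{schottky} to $g_1=u^m$ and $g_2=v^m$, and put $a=eu^m$ and $b=ev^m$. (If $k=0$, take $e=1$.) Since $E$ and the $P_i$ are finite, Corollary~\ref{integer} gives
\[
\ell_{Z_i}(a)=d(p_i,eu^mp_i)=m\,\ell_{Z_i}(u)+O(1).
\]
Also $\chi_j(a)=m\chi_j(u)+O(1)$. Thus $\Phi(a)=m\Phi(u)+O(1)$, and likewise $\Phi(b)=m\Phi(v)+O(1)$. Fix $m$ so large that $\Phi(a)>0>\Phi(b)$.

For integers $s,t\ge0$ we have
\[
\Phi(a^sb^t)=\sum_j\alpha_j\,|s\chi_j(a)+t\chi_j(b)|+\sum_i\beta_i\bigl(s\,\ell_{Z_i}(a)+t\,\ell_{Z_i}(b)\bigr).
\]
The right side is a continuous, homogeneous, piecewise linear function of $(s,t)$ with rational coefficients. It is positive at $(1,0)$ and negative at $(0,1)$. So it vanishes at a pair of positive integers $(s,t)$. Put $w=a^sb^t$.

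It remains to check that $\ell_X(w)+\ell_Y(w)>0$. If $k\ge1$, this holds because $\ell_{Z_1}(w)>0$. If $k=0$ and the sum vanishes, then $s\chi_j(a)=-t\chi_j(b)$ for all $j$. This gives $s\Phi(a)=t\Phi(b)$, contrary to the signs of $\Phi(a)$ and $\Phi(b)$.
\end{proof}

\section{An exchange inequality}

\begin{thm}\label{exchange}
Let $Y$ be a CAT(0) cube complex of dimension at most $D$, and let $x_1,\dots,x_m,y_1,\dots,y_m$ be vertices, where $m>2^D$. Then there is a permutation $\pi\ne1$ of $\{1,\dots,m\}$ such that
\[
\sum_i d(x_i,y_{\pi(i)})\ge\sum_i d(x_i,y_i).
\]
\end{thm}

The statement fails for $m=2^D$, as one sees by pairing each vertex of a $D$-cube with its antipode. Inequalities of this kind characterize Dress's combinatorial dimension~\cite{Dr} and the tropical rank of a matrix~\cite{DSS}. Bounding the latter by an ordinary rank over a valued field is an idea from~\cite{DSS}. Our proof is also inspired by Alon's exterior algebra proof of a set-pair inequality~\cite{Al}.

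\begin{conv}
We replace $Y$ by the convex hull of the given vertices, so that its set $\mathcal H$ of hyperplanes is finite. Let $\mathcal B$ be the vector space of real symmetric matrices $b=(b_{hk})_{h,k\in\mathcal H}$ such that $b_{hk}=0$ whenever $h=k$ or $h$ crosses $k$. For $b\in\mathcal B$, let $C_b$ be the real Clifford algebra with generators $c_h,e_h$ ($h\in\mathcal H$) and relations
\[
c_hc_k+c_kc_h=b_{hk},\qquad e_he_k+e_ke_h=2\delta_{hk},\qquad c_he_k+e_kc_h=0 .
\]
Its dimension is $M=4^{|\mathcal H|}$. For any ordering of the generators, the increasing products of distinct generators form a basis. We fix one ordering and write $L(a)$ for the matrix of left multiplication by $a$. The entries of $L(c_h)$ are polynomials in $b$.

For vertices $x,y$ we choose a geodesic from $x$ to $y$, and we put $c(x,y)=c_{h_1}\cdots c_{h_l}$, where $h_1,\dots,h_l$ are the hyperplanes that it crosses, in order.
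\end{conv}

\begin{lem}\label{rank}
For all $b$ outside a proper algebraic subset of $\mathcal B$, the matrix $L(c(x,y))$ has rank at least $M/2^D$.
\end{lem}

\begin{proof}
The minors are polynomials in $b$, so it is enough to find one such $b$. The hyperplanes separating $x$ from $y$ are partially ordered by nesting, and incomparable ones cross. By Dilworth's theorem they split into $s\le D$ chains. Put $b_{hk}=1$ if $h\ne k$ lie in the same chain, and $b_{hk}=0$ otherwise. Then $b\in\mathcal B$.

Generators from different chains anticommute. Hence $c(x,y)=\pm z_1\cdots z_s$, where $z_j$ is the ordered product over the $j$-th chain. For distinct $h,k$ in one chain we have $c_hc_kc_h=c_h$. So if $z_j$ has at least two factors, then multiplying on the right by its penultimate factor deletes its last factor, up to sign.

Repeating this, we see that the right ideal $c(x,y)C_b$ contains $c_{k_1}\cdots c_{k_s}$, where $k_j$ is the first member of the $j$-th chain. Order the generators so that these $s$ come first. The ideal then contains $M/2^s$ elements of the corresponding basis. Since this ideal is the image of $L(c(x,y))$, the lemma follows.
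\end{proof}

\begin{lem}\label{lift}
For every $b\in\mathcal B$ there are matrices $T_x\in GL_M(\mathbb R[t])$, indexed by the vertices of $Y$, such that
\[
T_x^{-1}T_y=\pm\, t^{d(x,y)}L(c(x,y))+\text{terms of lower degree in }t .
\]
\end{lem}

\begin{proof}
Put $u_h=e_h+tc_h$. Then $u_h^2=1$, and $u_hu_k=-u_ku_h$ when $h$ crosses $k$. To an edge path crossing $h_1,\dots,h_l$ we assign the product $u_{h_1}\cdots u_{h_l}$. Since $Y$ is simply connected, two edge paths with the same endpoints differ by backtracks and by moves across squares. So, up to sign, the product depends only on the endpoints.

Let $T_x$ be left multiplication by the product along some path from a fixed base vertex to $x$. Then $T_x^{-1}T_y$ is, up to sign, left multiplication by the product along the chosen geodesic from $x$ to $y$. Expanding this product gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exchange}]
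Suppose that the identity is the only permutation maximizing $\sum_i d(x_i,y_{\pi(i)})$, and put $q=\lceil M/2^D\rceil$. By Lemma~\ref{rank} there is $b$ for which every $L(c(x_i,y_i))$ has a nonzero $q\times q$ minor. Fix such a minor for each $i$.

Let $W$ be the $mq\times mq$ block matrix whose $(i,j)$ block is the submatrix of $T_{x_i}^{-1}T_{y_j}$ on the rows of the $i$-th minor and the columns of the $j$-th minor. It is the product of an $mq\times M$ matrix and an $M\times mq$ matrix. Since $mq>M$, we have $\det W=0$.

On the other hand, by Lemma~\ref{lift} the product of the determinants of the diagonal blocks has degree exactly $\Delta=q\sum_id(x_i,y_i)$. Consider any other term in the expansion of $\det W$, and let it use $n_{ij}$ entries of the $(i,j)$ block. The matrix $(n_{ij})$ has all row and column sums equal to $q$. By K\"onig's theorem it is a sum of $q$ permutation matrices, and these are not all the identity. So the degree of this term is at most $\sum n_{ij}d(x_i,y_j)<\Delta$. Hence $\det W\ne0$, a contradiction.
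\end{proof}

\section{The extremal distortion factors}

We now use Theorem~\ref{exchange} to find short extremal elements. Statements of this type are known for finite sets of isometries of a tree~\cite{BF} and of matrices over an ultrametric field~\cite{Br}. The function $B$ below is an analogue of Barabanov's extremal norm~\cite{Ba}. The use of a lexicographically least infinite word goes back to the combinatorics of nilpotent matrix semigroups~\cite{Uf}.

\begin{conv}
Let $\Lambda$ be a finite strongly connected directed graph with at least one edge and at most $n$ vertices. Its edges are labelled by automorphisms of a CAT(0) cube complex $Y$ of dimension $D$, with base vertex $o$. For a directed path $p$, let $|p|$ be its length, $t(p)$ its terminal vertex, and $\gamma(p)$ the product of its labels. Paths of length $0$ are allowed. The sequence $L_j=\max_{|p|=j}d(o,\gamma(p)o)$ is subadditive. We put
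\[
\lambda=\lim_j L_j/j=\inf_j L_j/j .
\]
Every closed path $c$ satisfies $\ell_Y(\gamma(c))\le\lambda|c|$.
\end{conv}

\begin{prop}\label{cycle}
The following hold:
\begin{enumerate}
\item For every path $p$ we have $d(o,\gamma(p)o)\le\lambda|p|+(2^Dn-1)L_1$.
\item There is a closed path $c$ with $1\le|c|\le2^Dn$ and $\ell_Y(\gamma(c))=\lambda|c|$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=2^D$. For $\theta>\lambda$ the function $d(o,\gamma(p)o)-\theta|p|$ attains its maximum. Let $p$ be a shortest path at which it does so.

Suppose that $|p|\ge rn$. Then $p$ visits some vertex $r+1$ times, which gives decompositions $p=p_iq_i$, $0\le i\le r$, with $|p_i|$ increasing. Apply Theorem~\ref{exchange} to the vertices $\gamma(p_i)^{-1}o$ and $\gamma(q_i)o$. The resulting paths $p_iq_{\pi(i)}$ have total length $(r+1)|p|$, so all of them attain the maximum. One of them is shorter than $p$, a contradiction. Hence $|p|<rn$, and the maximum is at most $(rn-1)L_1$. Letting $\theta\to\lambda$ proves (1).

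For a vertex $v$ of $\Lambda$, a vertex $x$ of $Y$ and a path $q$, put
\[
\beta(x,q)=d(x,\gamma(q)o)-\lambda|q|,\qquad
B(v,x)=\limsup_{j\to\infty}\ \max\{\beta(x,q): q\text{ starts at }v,\ |q|=j\}.
\]
By (1) we have $B<\infty$. Splitting off the first edge gives
\begin{equation}\label{bellman}
B(v,x)=\max_{e\text{ starting at }v}B\bigl(t(e),\gamma(e)^{-1}x\bigr)-\lambda .
\end{equation}
Since $L_j\ge\lambda j$, we have $B(v,o)\ge0$ for some $v$. By \eqref{bellman} and strong connectivity, $B$ is finite everywhere. It is $1$-Lipschitz in $x$.

By \eqref{bellman}, every path $p$ starting at $v$ satisfies
\[
B\bigl(t(p),\gamma(p)^{-1}x\bigr)\le B(v,x)+\lambda|p| .
\]
Call an infinite path starting at $v$ \emph{tight for $x$} if equality holds for all its initial segments. This means that it attains the maximum in \eqref{bellman} at every step. Fix an order on the edges. Choosing the least maximizing edge at each step produces the lexicographically least tight path for $x$. If an initial segment $p$ is removed from it, what remains is the least tight path for $\gamma(p)^{-1}x$.

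Let $\omega$ be the least tight path for $o$ from some vertex. Among its initial segments of length at most $rn$, choose $p_0,\dots,p_r$ of increasing lengths that end at the same vertex $v$. Write $\omega=p_i\omega_i$ and $x_i=\gamma(p_i)^{-1}o$. By tightness, for every $s\ge1$ there is a finite path $q_{i,s}$ that begins with the first $s$ edges of $\omega_i$ and satisfies $\beta(x_i,q_{i,s})\ge B(v,x_i)-1/s$.

By Theorem~\ref{exchange}, there is one permutation $\pi\ne1$ such that for infinitely many $s$
\[
\sum_i\beta(x_i,q_{\pi(i),s})\ge\sum_i\beta(x_i,q_{i,s})\ge\sum_iB(v,x_i)-\frac{r+1}{s}.
\]
The $i$-th term on the left has upper limit at most $B(v,x_i)$. It therefore converges to $B(v,x_i)$ along these $s$. Any initial segment $p$ of $\omega_{\pi(i)}$ is an initial segment of $q_{\pi(i),s}$ for large $s$, and so
\[
B(v,x_i)\le B\bigl(t(p),\gamma(p)^{-1}x_i\bigr)-\lambda|p| .
\]
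Thus $\omega_{\pi(i)}$ is tight for $x_i$. By minimality, $\omega_i\le\omega_{\pi(i)}$ for all $i$.

Going around a nontrivial cycle of $\pi$, we get $\omega_i=\omega_j$ for some $i<j$. Write $p_j=p_ic$. Then $c$ is closed, $1\le|c|\le rn$, and $\omega_i=ccc\cdots$. Tightness and the Lipschitz property give
\[
d\bigl(x_i,\gamma(c)^{-s}x_i\bigr)\ge B\bigl(v,\gamma(c)^{-s}x_i\bigr)-B(v,x_i)=s\lambda|c|
\]
for all $s\ge1$. This proves (2).
\end{proof}

\begin{thm}\label{extremal}
Let $G$ act on a connected graph $\Gamma$ with $n$ orbits of vertices, and on a CAT(0) cube complex $Y$ of dimension $D$. Suppose that the least constant $\nu\ge 0$ with $\ell_Y\le\nu\,\ell_\Gamma$ is finite and positive. Then there are $h\in G$ and a vertex $z$ of $\Gamma$ such that
\[
1\le\ell_\Gamma(h)=d(z,hz)\le2^Dn\qquad\text{and}\qquad\ell_Y(h)=\nu\,\ell_\Gamma(h).
\]
\end{thm}

\begin{proof}
Consider the pairs $(h,k)$ such that $k$ is an integer, $1\le k\le2^Dn$, and $d(z,hz)\le k$ for some vertex $z$. The numbers $\ell_Y(h)/k$ lie in $[0,\nu]$ and have bounded denominators. So they have a maximum $\mu\le\nu$.

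Let $z_1,\dots,z_n$ represent the orbits of vertices. We claim that
\[
\ell_Y(g)\le\mu\, d(z_1,gz_1)\qquad\text{for all }g\in G.
\]
If $gz_1=z_1$, both sides vanish. Otherwise, write the vertices of a geodesic from $z_1$ to $gz_1$ as $g_0z_{i_0},\dots,g_lz_{i_l}$, where $g_0=1$, $g_l=g$ and $i_0=i_l=1$. Form the graph $\Lambda$ on the vertices $i_j$ that has, for each $j$, an edge from $i_{j-1}$ to $i_j$ labelled by $g_{j-1}^{-1}g_j$.

These edges form a closed path of length $l$ with label $g$, so $\ell_Y(g)\le\lambda l$. Every closed path $c$ at a vertex $i$ satisfies $d(z_i,\gamma(c)z_i)\le|c|$. So Proposition~\ref{cycle}(2) gives $\lambda\le\mu$, and the claim follows.

Applying the claim to powers of $g$, we get $\ell_Y\le\mu\,\ell_\Gamma$, and hence $\mu=\nu$. For a pair $(h,k)$ attaining $\mu$, with corresponding vertex $z$, we have
\[
\nu k=\ell_Y(h)\le\nu\,\ell_\Gamma(h)\le\nu\, d(z,hz)\le\nu k .
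\]
So equality holds throughout.
\end{proof}

\begin{exmp}\label{sharp}
Fix $n,D\ge1$ and put $m=2^{D-1}n$. Take $n$ standard one-vertex $D$-tori. We identify the fundamental group of each with $\Z^D$ and write $[\xi]$ for the loop corresponding to $\xi\in\Z^D$. A \emph{state} is a pair $\sigma=(i,\xi)$ with $1\le i\le n$ and $\xi\in\{\pm1\}^D$. We write $[\sigma]$ for the loop $[\xi]$ in the $i$-th torus, and we put $\bar\sigma=(i,-\xi)$.

Choose representatives $\sigma_1,\dots,\sigma_m$ of the pairs $\{\sigma,\bar\sigma\}$, and put $\sigma_0=\bar\sigma_1$ and $\sigma_{m+1}=\bar\sigma_m$. For $0\le j\le m$ attach an edge $e_j$ from the torus of $\sigma_j$ to the torus of $\sigma_{j+1}$. This gives a connected nonpositively curved complex $K$ with $n$ vertices. We say that $e_j$ goes from the state $\sigma_j$ to the state $\sigma_{j+1}$, and that $e_j^{-1}$ goes from $\bar\sigma_{j+1}$ to $\bar\sigma_j$. These transitions form the single cycle
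\[
\bar\sigma_1\to\sigma_1\to\dots\to\sigma_m\to\bar\sigma_m\to\dots\to\bar\sigma_1
\]
of length $2m$. The edges that start at the state $\bar\sigma_1$ are $e_0$ and $e_0^{-1}$.

Let $\delta\in\Z^D$ be obtained from the vector of $\sigma_1$ by setting all coordinates but the first equal to zero. Define an automorphism $\phi$ of the fundamental groupoid of $K$ that fixes the tori, by
\[
\phi(e_0)=[\sigma_0]\,e_0\,[\sigma_1][\delta],\qquad \phi(e_j)=[\sigma_j]\,e_j\,[\sigma_{j+1}]\quad(j\ge1).
\]
Let $G=\pi_1K$ and $X=\widetilde K$, and let $Y$ be $X$ with the action twisted by $\phi$. We claim that the largest ratio $\ell_Y/\ell_X$ is
\[
\nu_+=2D+1+\frac1{2^Dn}.
\]

Loops in a torus have ratio $1$. Any other conjugacy class is represented by a cyclically reduced loop $w=f_1[\xi_1]\cdots f_k[\xi_k]$, where each $f_j$ is some $e_i^{\pm1}$. For such a loop $\ell_X(w)=k+\sum\|\xi_j\|_1$. Call the $j$-th junction \emph{good} if $\xi_j=0$ and $f_j$ ends at the state where $f_{j+1}$ starts, and \emph{bad} otherwise.

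If we ignore $\delta$, the torus element at this junction in $\phi(w)$ is the sum of $\xi_j$ and two sign vectors. At a good junction its norm is $2D$. At a bad junction its norm is at most $2D-2+(2D+1)\|\xi_j\|_1$. Therefore
\[
\ell_Y(w)-(2D+1)\ell_X(w)\le\#\{j:f_j=e_0^{\pm1}\}-2\,\#\{\text{bad junctions}\}.
\]
The stretch of $w$ from one occurrence of $e_0^{\pm1}$ to the next either contains a bad junction or has exactly $2m$ edges. So the right side is at most $k/2m\le\ell_X(w)/2m$. Finally, the loop $w=e_0e_1\cdots e_me_{m-1}^{-1}\cdots e_1^{-1}$ has $\ell_X(w)=2m$ and $\ell_Y(w)=2m(2D+1)+1$. This proves the claim.
\end{exmp}

\section{Applications to cubulations and automorphisms}

\begin{proof}[Proof of Theorem~\ref{A}]
The group $G$ is finitely generated and both complexes are finite-dimensional. By Corollary~\ref{integer} and properness, an element has positive translation length exactly when it has infinite order.

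Such elements exist. Indeed, apply Proposition~\ref{cycle} to a rose labelled by a finite symmetric generating set. Since orbits are unbounded, part (1) gives $\lambda>0$, and part (2) then gives an element of positive length.

By the \v Svarc--Milnor lemma, $\ell_X$ and $\ell_Y$ are bounded by constant multiples of each other. So $\nu_-=\inf I(X,Y)$ and $\nu_+=\sup I(X,Y)$ are finite and positive. Theorem~\ref{extremal}, applied to the $1$-skeleton of $X$, shows that $\nu_+\in I(X,Y)$ and proves (2). Interchanging $X$ and $Y$ shows that $\nu_-\in I(X,Y)$.

The spectrum is contained in $\Q$ by Corollary~\ref{integer}. By Theorem~\ref{B} it contains every rational number strictly between $\nu_-$ and $\nu_+$. This proves (1). Part (3) is Example~\ref{sharp}.
\end{proof}

\begin{cor}\label{compute}
There is an algorithm that, given two finite connected nonpositively curved cube complexes and an isomorphism between their nontrivial fundamental groups, computes the endpoints of the distortion spectrum of their universal covers.
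\end{cor}

\begin{proof}
Balls in the universal covers can be constructed, so distances can be computed. Proposition~\ref{cycle}(1), applied to a single loop, gives
\[
j\,\ell_Y(g)\le d(o,g^jo)\le j\,\ell_Y(g)+(2^D-1)\,d(o,go).
\]
So $\ell_Y(g)$ is the integer part of $d(o,g^jo)/j$ for any $j>2^Dd(o,go)$. By Theorem~\ref{extremal}, $\nu_+$ is the maximum of $\ell_Y(c)/|c|$ over the closed edge paths $c$ with $1\le|c|\le2^Dn$ in the first complex. The inverse isomorphism can be found by enumeration, and it gives $\nu_-$ in the same way.
\end{proof}

For an element $w$ of a right-angled Artin group, let $||w||$ be the least length of a conjugate of $w$ in the standard generators. For an automorphism $\phi$, let $I(\phi)$ be the set of ratios $||\phi(w)||/||w||$ with $w\ne1$.

\begin{cor}\label{raag}
Let $A$ be a right-angled Artin group whose defining graph is finite and has clique number $D\ge1$, and let $\phi\in Aut(A)$. Then
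\[
I(\phi)=\Bigl[\frac1{\nu_+(\phi^{-1})},\,\nu_+(\phi)\Bigr]\cap\Q,\qquad\text{where}\quad
\nu_+(\phi)=\max_{1\le||w||\le2^D}\frac{||\phi(w)||}{||w||}.
\]
For $A=\Z^D*F_{2^{D-1}+1}$ the bound $2^D$ cannot be lowered. For fixed $A$, the interval is computable in polynomial time from the images of the generators under $\phi$ and $\phi^{-1}$.
\end{cor}

\begin{proof}
The universal cover $X$ of the Salvetti complex has dimension $D$ and one orbit of vertices. Powers of cyclically reduced words are geodesic, so $\ell_X(w)=||w||$. Apply Theorem~\ref{A} to $X$ and its twist by $\phi$. Optimality is the case $n=1$ of Example~\ref{sharp}. For fixed $A$ there are only boundedly many words to test, and cyclic reduction takes polynomial time~\cite{CGW}.
\end{proof}

\begin{cor}\label{cox}
Let $S$ and $S'$ be finite Coxeter generating sets of an infinite group $W$, with stable word lengths $\ell_S$ and $\ell_{S'}$. Then the ratios $\ell_{S'}(w)/\ell_S(w)$, for $w$ of infinite order, are exactly the rational points of a closed interval with positive rational endpoints. In particular this holds when $S'$ is the image of $S$ under an automorphism.
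\end{cor}

\begin{proof}
By Niblo and Reeves~\cite{NR}, each of the two Cayley graphs embeds isometrically and equivariantly in the $1$-skeleton of a finite-dimensional CAT(0) cube complex. The actions on these complexes need not be cocompact. However, Theorem~\ref{B} does not require this, and Theorem~\ref{extremal} can be applied with $\Gamma$ equal to either Cayley graph. The proof of Theorem~\ref{A}(1) now goes through.
\end{proof}

\section{Three cubulations}

In this section we prove Theorem~\ref{C}. Let
\[
G=\langle u,y,z,x\mid [u,y]=[u,z]=[y,z]=1,\ yx=xz\rangle ,
\]
and let $\phi$ be the automorphism that fixes $y$ and $z$ and has $\phi(u)=uyz^{-1}$ and $\phi(x)=xz$.

The group $G$ is the fundamental group of a $3$-torus with one further loop $x$ and one further square. The vertex link of this complex is flag, so its universal cover $X$ is a cubulation of $G$. It is a tree of $3$-dimensional flats joined by strips. Each strip is oriented by its $x$-edges, and runs from a $y$-line in one flat to a $z$-line in the next.

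There are three orbits of hyperplanes: those dual to $u$-edges, those dual to $x$-edges, and those dual to $y$- and $z$-edges. Let $U$, $N$ and $V$ be the length functions of the corresponding restriction quotients, and put $P=V+V\circ\phi$.

\begin{lem}\label{quadratic}
The functions $U$ and $N$ are $\phi$-invariant. For every $g\in G$ and every integer $k\ge1$ we have
\[
N(g)\le4kP(g)+U(g)/k .
\]
\end{lem}

\begin{proof}
Both claims are clear if $g$ is conjugate into $\langle u,y,z\rangle$. Otherwise, after conjugating, we may write
\[
g=x^{\epsilon_1}h_1\cdots x^{\epsilon_l}h_l,\qquad h_t=u^{n_t}y^{p_t}z^{q_t},\quad\epsilon_t=\pm1,
\]
in cyclically reduced form for the HNN extension. Indices are taken modulo $l$. The bi-infinite path spelling $\cdots ggg\cdots$ visits each flat at most once, and a $u$-hyperplane lies in a single flat. So $N(g)=l$ and $U(g)=\sum|n_t|$. The element $\phi(g)$ has a cyclically reduced form with the same $\epsilon_t$ and $n_t$. This proves invariance.

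A hyperplane dual to $y$-edges of a flat continues only into the strips that start at this flat. One dual to $z$-edges continues only into the strips that end there. We use this to find contributions to $P(g)$.

Call $t$ a \emph{turn} if $\epsilon_t\ne\epsilon_{t+1}$. At a turn $xh_tx^{-1}$, the hyperplanes dual to $y$-edges of the flat meet the path only along $y^{p_t}$. They contribute $|p_t|$ to $V(g)$, and the corresponding contribution to $V(\phi(g))$ is $|p_t+n_t|$. These numbers are not both zero, because $h_t\notin\langle z\rangle$. At a turn $x^{-1}h_tx$ we obtain in the same way $|q_t|$ and $|q_t-n_t|$, and these are not both zero because $h_t\notin\langle y\rangle$.

Now suppose that neither $t-1$ nor $t$ is a turn. The hyperplanes running across the $t$-th strip then meet the path only in the two adjacent flats. Their contributions to $V(g)$ and $V(\phi(g))$ are
\[
\begin{array}{lll}
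|p_{t-1}+q_t|, & |p_{t-1}+q_t+n_{t-1}+1-n_t| & \text{if }\epsilon_t=1,\\[2pt]
|q_{t-1}+p_t|, & |q_{t-1}+p_t-n_{t-1}-1+n_t| & \text{if }\epsilon_t=-1.
\end{array}
\]
In either case they contribute at least $1$ to $P(g)$ unless $n_t=n_{t-1}+1$.

The families of hyperplanes just considered are disjoint. Hence $n_t=n_{t-1}+1$ for all but at most $2P(g)$ indices $t$. The cyclic sequence $(n_t)$ therefore splits into at most $2P(g)$ strictly increasing runs, and it takes each value at most $2P(g)$ times. So at most $4kP(g)$ indices have $|n_t|<k$. At most $U(g)/k$ indices have $|n_t|\ge k$.
\end{proof}

\begin{lem}\label{fixed}
There are elements $g_j\in G$ with $P(g_j)\le4$ and $N(g_j)\to\infty$.
\end{lem}

\begin{proof}
Put $w_0=x$ and $w_j=w_{j-1}u^jx$. Then $\phi(w_j)=w_jz^{j+1}$. Indeed, this holds for $j=0$, and by induction
\[
\phi(w_j)=w_{j-1}z^j\cdot u^jy^jz^{-j}\cdot xz=w_{j-1}u^jxz^{j+1}.
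\]
So $\phi$ fixes $g_j=w_jyw_j^{-1}z$. This expression is cyclically reduced, which gives $N(g_j)=2j+2$. It contains only two letters $y,z$, so $V(\phi(g_j))=V(g_j)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Replacing each hyperplane in an orbit by several parallel copies gives a new cubulation, and so does twisting by $\phi$. Since $U$ and $N$ are $\phi$-invariant, there are cubulations $X_0,X_1,X_2$ with length functions
\[
\ell_0=U+2N+V,\qquad \ell_1=U+3N+3V,\qquad \ell_2=U+N+V\circ\phi .
\]
We have $P=\ell_1+\ell_2-2\ell_0$. Put $Q=\ell_1-\ell_0=N+2V$. Then $p=P/\ell_0$ and $q=Q/\ell_0$ are affine coordinates on the plane of the ratios $(\ell_1/\ell_0,\ell_2/\ell_0)$.

Let $\mathcal J$ be the closed convex hull in the statement. It is compact. By Lemma~\ref{quadratic}, on $\mathcal J$ we have
\[
p\ge0\qquad\text{and}\qquad q\le(4k+2)p+1/k\quad\text{for all }k\ge1.
\]
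So $q\le0$ at every point of $\mathcal J$ where $p=0$. If $\mathcal J$ had only finitely many extreme points, then some inequality $q\le Cp$ would hold at all of them, and hence on all of $\mathcal J$. This would give $N\le Q\le CP$ on $G$, contrary to Lemma~\ref{fixed}.
\end{proof}

\end{document}
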